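\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The finiteness threshold width in dimension four]
{An elementary determination of the finiteness threshold width in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanco, Haase, Hofmann and Santos proved that only finitely many lattice
$4$-polytopes with a given number of lattice points have width greater than
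two, and that two is optimal. Their proof rests on the computer-assisted
classification of maximal hollow $3$-polytopes. We give a proof that needs
neither this classification nor a computer.

The main step shows that hollow $3$-polytopes of width at least three have a
linear-algebraic rigidity property. It is proved by projecting along a lattice
segment and by looking at three small lattice triangles.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A \emph{lattice polytope} $P$ is the convex hull of finitely many points of
$\Z^d$. Its \emph{size} is its number of lattice points, and its \emph{width}
is the least length of $\ell(P)$ for a non-zero integer linear functional
$\ell$. It is \emph{hollow} if its relative interior has no lattice points, and
\emph{empty} if all its lattice points are vertices. We count polytopes up to
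\emph{equivalence}, that is, up to affine isomorphisms of their lattices. The
\emph{normalized volume} of a $d$-polytope is $d!\vol(P)$.

There are finitely many lattice polygons of each size, but Reeve's
tetrahedra~\cite{Reeve} show that this fails in dimension three. Blanco and
Santos~\cite{BS} proved that finiteness is restored there by discarding the
polytopes of width one. This led Blanco, Haase, Hofmann and
Santos~\cite{BHHS} to the \emph{finiteness threshold width} $w^\infty(d)$: the
least $w$ such that only finitely many lattice $d$-polytopes of each size have
width greater than $w$. We give a new proof of their main theorem.

\begin{theorem}[\cite{BHHS}; Corollary~\ref{coro:main} below]
\label{thm:main}
$w^\infty(4)=2$.
\end{theorem}

In particular, only finitely many empty $4$-simplices have width greater than
two. The work closest to ours is the following.

\begin{itemize}
\item The proof in~\cite{BHHS} reduces the problem to hollow $3$-polytopes by
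a projection theorem of Nill and Ziegler~\cite{NZ}. It then develops criteria
for a polytope to have finitely or infinitely many lifts of bounded size, and
applies them to the five hollow $3$-polytopes of width greater than two.

\item That there are only five comes from the classification of maximal hollow
$3$-polytopes by Averkov, Wagner and Weismantel~\cite{AWW} and by Averkov,
Kr\"umpelmann and Weltge~\cite{AKW}. The case needed for
Theorem~\ref{thm:main}, width at least three, is the one that~\cite{AKW}
settles by a computer search.

\item For empty $4$-simplices, Haase and Ziegler~\cite{HZ} found an infinite
family of width two, and Iglesias-Vali\~no and Santos~\cite{IS} listed those
of greater width. The latter work also uses~\cite{AKW}, together with a
further computation.
\end{itemize}

We replace the theory of lifts by one definition, and the classification by a
direct argument.

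\begin{definition}
Let $Q\subset\R^d$ be a lattice polytope. A function $h:Q\cap\Z^d\to\R$ is
\emph{admissible} if $h(\sum\lambda_ia_i)=\sum\lambda_ih(a_i)$ whenever a
convex combination $\sum\lambda_ia_i$ of lattice points of $Q$ is again a
lattice point. We call $Q$ \emph{rigid} if every admissible function is the
restriction of an affine function.
\end{definition}

\begin{theorem}[Section~\ref{sec:rigid}]
\label{thm:rigid}
Every hollow lattice $3$-polytope of width at least three is rigid and has
normalized volume $25$ or $27$.
\end{theorem}

This statement can be checked on the list in~\cite{AWW,AKW}, so what is new is
its proof. Only the following four general results are quoted in this paper.
We write $\Delta$ for the unimodular triangle.

\begin{theorem}
\label{thm:quoted}\
\begin{enumerate}
\item \textup{(Howe; see \cite[Theorem~1.3]{Scarf})} Empty lattice
$3$-polytopes have width one.
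\item \textup{(Koelman~\cite{Koelman}; see \cite[Theorem~4]{CC})} A lattice
polygon of width at least three either is equivalent to $3\Delta$ or has three
non-collinear interior lattice points.
\item \textup{(Pikhurko \cite[Theorem~4]{Pikhurko})} For each $d$ there is a
$\kappa_d>0$ such that every non-hollow lattice $d$-polytope $Q$ contains a
lattice point $w$ with $w-\frac1{\kappa_d}(Q-w)\subset Q$.
\item \textup{(Lagarias and Ziegler \cite[Theorem~2]{LZ})} Only finitely many
lattice $d$-polytopes have volume below a given bound.
\end{enumerate}
\end{theorem}

\begin{remark}
Several of our ideas come from earlier work. Viewing the $4$-polytope as a
lift of a $3$-polytope is the approach of~\cite{BHHS}, and
Example~\ref{exm:lower} is a case of the bipyramid construction in Section~3
there. Pikhurko's theorem is applied to projections in~\cite{NZ}, and long
chords are used to bound volumes in~\cite{IS}. Long lattice segments, and
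projections along them, are a tool of~\cite{AWW,AKW}. The use of lattice
points that block facets goes back to Lov\'asz~\cite{Lovasz}. Finally,
Treutlein~\cite{Treutlein} also starts from Howe's theorem and treats
separately the polytopes with and without a non-hollow facet;
Proposition~\ref{prop:hollow-triangles} is close to his results on the latter.
\end{remark}

Section~\ref{sec:lifts} shows that lifts of a rigid polytope have short
fibers. Section~\ref{sec:projections} contains three lemmas on polygons and
projections, from which Theorem~\ref{thm:rigid} is derived in
Section~\ref{sec:rigid}. Theorem~\ref{thm:main} follows in
Section~\ref{sec:dim4}. Since Section~\ref{sec:lifts} is valid in every
dimension, it is natural to ask:

\begin{question}
What is the greatest width of a non-rigid lattice $4$-polytope?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
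\section{Rigid polytopes and their lifts}
\label{sec:lifts}

Let $Q\subset\R^d$ be a lattice $d$-polytope and $A=Q\cap\Z^d$. A \emph{lift}
of $Q$ is a lattice polytope in $\R^{d+1}$ that maps onto $Q$ when the last
coordinate is forgotten. For $h:A\to\R$ put
$Q_h=\conv\{(a,h(a)):a\in A\}$, and let $g_h(x)$ be the length of the fiber of
$Q_h$ over $x\in Q$. That is,
\[
g_h(x)=\max_{\lambda,\mu}\sum_{a\in A}(\lambda_a-\mu_a)h(a),
\]
where $\lambda$ and $\mu$ run over the representations of $x$ as a convex
combination of $A$. This is a concave function of $x$ and a seminorm in $h$.
It vanishes for all $x\in A$ if and only if $h$ is admissible.

\begin{lemma}
\label{lemma:faces}
An admissible function is affine on each non-hollow face. Simplices, and
pyramids with a non-hollow base, are rigid.
\end{lemma}

\begin{proof}
If the non-negative concave function $g_h$ vanishes at a relative interior
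point of a face, it vanishes on the face. The part of $Q_h$ over that face is
then both convex and a graph, so it is the graph of an affine function. The
second statement follows because an admissible function is determined by its
values at the vertices.
\end{proof}

\begin{lemma}
\label{lemma:fibers}
If $Q$ is rigid or non-hollow, there is a constant $\kappa(Q)$ such that all
fibers of every lift of size $n$ have length at most $\kappa(Q)(n+1)$. For
non-hollow $Q$ one can take $\kappa(Q)=\kappa_d+1$.
\end{lemma}

\begin{proof}
Let $P$ be a lift of size $n$. Its fibers over $A$ are shorter than $n+1$.

If $Q$ is not hollow, take $w$ as in Theorem~\ref{thm:quoted}(3). Every
$x\in Q$ occurs with coefficient $1/(\kappa_d+1)$ in a convex combination of
points of $Q$ equal to $w$. The bound follows from concavity of the fiber
length.

If $Q$ is rigid, then $\max_Ag_h$ is a norm on the space of functions $h$
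modulo affine functions, and $\max_Qg_h$ is a seminorm on it. This space is
finite-dimensional, so $\max_Qg_h\le\kappa\max_Ag_h$ for some $\kappa$
depending only on $Q$. Choose $h$ so that $(a,h(a))$ is the lowest point of
$P$ over $a$. Then
\[
Q_h\subset P\subset Q_h+[0,n+1]\,e_{d+1},
\]
and the fibers of $P$ have length at most $(\kappa+1)(n+1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polygons and projections of hollow polytopes}
\label{sec:projections}

\subsection*{Two lemmas on polygons}

\begin{lemma}
\label{lemma:polygon}
Let $K$ be a lattice polygon of width at least three that contains the origin
and has no interior point in $2\Z^2$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $K$ is equivalent to $3\Delta$.
\item[(b)] $K$ has linearly independent interior lattice points $u,v$ with
$u+v\in3\Z^2$.
\item[(c)] In a suitable basis of $\Z^2$, the points $(1,0)$, $(0,1)$ and
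$(1,1)$ are interior to $K$. In this case $K$ has a vertex $(x,y)$ with
$y\le-1$, and every such vertex has $x\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (a) fails. By Theorem~\ref{thm:quoted}(2) there is a non-collinear set
$U$ of interior lattice points. Choose it so that $R=\conv(U\cup\{0\})$ is
minimal. The origin is the only point of $R$ not interior to $K$. So it is a
vertex of $R$, and we may take $U$ to consist of all other lattice points of
$R$. By minimality, deleting any non-zero vertex of $R$ from $U$ leaves a
collinear set. There are at least two such vertices, which forces $|U|=3$.

Thus $U$ is the vertex set of a unimodular triangle, and it represents the
three non-zero classes modulo $2$. Hence no three of the four lattice points
of $R$ are collinear. So $R$ is a triangle whose fourth lattice point is its
centroid, giving (b), or a unimodular parallelogram, giving (c). In case (c) a
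vertex with $y\le-1$ exists because $(1,0)$ is interior, and $x\le0$ would
make the origin interior.
\end{proof}

For $N=3,4,5$ let
\[
T_N=\conv\{(0,0),\,(-1,0),\,(1,N)\}.
\]
We use the same name for any equivalent triangle. A non-hollow triangle of
size four is a $T_3$, and its interior lattice point is its centroid. A
triangle of normalized area five with primitive edges is equivalent to
$\conv\{(0,0),(1,0),(j,5)\}$ with $j\in\{2,3,4\}$, and each of these is a
$T_5$. By a \emph{long segment} we mean one containing at least four lattice
points.

\begin{lemma}
\label{lemma:triangle}
A non-hollow lattice triangle $T$ that contains no long segment, no $T_4$ and
no $T_5$ is a $T_3$.
\end{lemma}

\begin{proof}
We use induction on the size. Suppose that replacing a vertex $v$ by another
lattice point $q$ of $T$ gives a non-hollow triangle. It is a $T_3$ by
induction, so we may assume that $q=(0,0)$ and that the other two vertices are
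$(-2,-1)$ and $(-1,-2)$. Then $v$ lies in the cone spanned by $(2,1)$ and
$(1,2)$. By symmetry $v=i(1,1)+j(2,1)$ with integers $i,j\ge0$. If $j\ge1$,
then $T$ contains the long segment from $(-1,-2)$ to $(2,1)$. If $j=0$, it
contains $\conv\{(1,1),(-2,-1),(-1,-2)\}$, a $T_5$.

So there is no such replacement. Let $m$ be an interior lattice point, and
suppose that $T$ has another non-vertex lattice point $q$. Then $m$ lies
between $q$ and some vertex $v$. If $q$ were interior we could exchange the
roles of $m$ and $q$, and their line would contain two vertices. Hence $m$ is
the only interior lattice point, and $q$ is the only lattice point inside the
edge opposite $v$. So $q$ bisects that edge, $m$ bisects $[v,q]$, and $m$, $q$
and an end of the edge form a unimodular triangle. This makes $T$ a $T_4$,
a contradiction. Therefore $T$ has size four.
\end{proof}

\subsection*{Projecting along a segment}

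From here to the end of Section~\ref{sec:rigid}, $Q\subset\R^3$ is a hollow
lattice $3$-polytope of width at least three. For $q=(x,y,z)$ we write
$\bar q=(x,y)$ and call $z$ the \emph{height} of $q$. The projection
$K=\bar Q$ also has width at least three. A plane is \emph{integral} if it is
the graph of an affine function of $(x,y)$ with integer coefficients. A
lattice polygon in such a plane is equivalent to its projection. Hollowness is
used through three observations.

\begin{enumerate}
\item[(H1)] A non-hollow lattice polygon in $Q$ lies in a facet. In
particular, a lattice tetrahedron in $Q$ with four non-hollow facets equals
$Q$.
\item[(H2)] Over an interior lattice point of $K$, the heights of the points
of $Q$ lie in an interval $[j,j+1]$ with $j\in\Z$.
\item[(H3)] If $Q$ contains a vertical segment $S$ of length $\ell>1$ over the
origin, then $K$ has no interior point in $\frac{\ell}{\ell-1}\Z^2$.
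\end{enumerate}
For (H1), take a supporting plane at a relative interior lattice point of the
polygon. For (H2), note that the open fiber is interior to $Q$. For (H3),
suppose $\frac{\ell}{\ell-1}w$ is interior, with $w\in\Z^2$. Then $w$ is
interior and $w=(1-\lambda)\bar q$ for some $q\in Q$ and $1/\ell<\lambda<1$.
The segment $\lambda S+(1-\lambda)q$ contradicts (H2).

\begin{lemma}
\label{lemma:lifting}
Let $L\subset Q$ be a vertical lattice segment of length two over the origin.
Let $b,c$ be lattice points of $Q$ such that the triangles $\conv(L,b)$ and
$\conv(L,c)$ are hollow, while $\conv\{0,\bar b,\bar c\}$ is a non-hollow
triangle. Then $b$, $c$ and one of the endpoints of $L$ span an integral
plane.
\end{lemma}

\begin{proof}
Translate so that $L$ has heights $[-1,1]$, and let $z_b,z_c$ be the heights
of $b,c$. For $w=\beta\bar b+\gamma\bar c$ put
\[
\lambda(w)=1-\beta-\gamma,\qquad \tau(w)=\beta z_b+\gamma z_c.
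\]
Both induce homomorphisms from $G=\Z^2/(\Z\bar b+\Z\bar c)$ to $\R/\Z$.

Let $w\neq0$ be a lattice point of $\conv\{0,\bar b,\bar c\}$. The fiber of
$\conv(L,b,c)$ over $w$ has heights
$[\tau(w)-\lambda(w),\tau(w)+\lambda(w)]$. Apart from its ends, it lies in the
relative interior of this tetrahedron or of one of the two hollow triangles.
Hence $\|\lambda(w)\|\le\lambda(w)\le\|\tau(w)\|$, where $\|\cdot\|$ is the
distance to $\Z$. Up to sign, every non-zero element of $G$ is represented by
such a $w$. So $\|\lambda\|\le\|\tau\|$ on all of $G$.

It follows that $\lambda$ factors through the cyclic group
$\tau(G)=\frac1M\Z/\Z$, and that it sends the generator $\frac1M$ to $0$ or
$\pm\frac1M$. It is not zero, because the triangle has an interior lattice
point. Thus one of the affine functions $\tau\pm\lambda$ is integer on $\Z^2$.
Its graph is the plane through $b$, $c$ and $(0,0,\pm1)$.
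\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hollow 3-polytopes of width at least three}
\label{sec:rigid}

We first show that $Q$ contains a long segment, a $T_4$ or a $T_5$, and then
that each of these determines the shape of $Q$. Note that if $Q$ has no long
segment, then no two of its lattice points are congruent modulo an integer
$k\ge3$.

\subsection*{Finding a long segment or a large triangle}

\begin{proposition}
\label{prop:hollow-triangles}
$Q$ contains a non-hollow lattice triangle.
\end{proposition}

\begin{proof}
Suppose not. By Howe's theorem $Q$ has a lattice point that is not a vertex.
It lies in the relative interior of a simplex spanned by vertices, which can
only be a segment. So we may assume that $Q$ contains a vertical lattice
segment of length two over the origin. By (H3), $K$ has no interior point in
$2\Z^2$. By Lemma~\ref{lemma:lifting}, every triangle spanned by the origin
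and two vertices of $K$ is hollow. Hence each interior lattice point $w$ of
$K$ lies between the origin and a vertex. That vertex is $2w$, since the open
segment to it avoids $2\Z^2$.

This rules out every case of Lemma~\ref{lemma:polygon}. In (a), the reflection
of a vertex in the interior lattice point is not in $K$. In (b), the triangle
$\conv\{0,2u,2v\}$ has $(u+v)/3$ in its interior. In (c), the triangle
$\conv\{0,(2,2),(x,y)\}$ has $(1,0)$ in its interior.
\end{proof}

\begin{proposition}
\label{prop:T3}
$Q$ contains a long segment, a $T_4$ or a $T_5$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lemma:triangle} every non-hollow lattice triangle
in $Q$ is a $T_3$, and by Proposition~\ref{prop:hollow-triangles} there is
one. Let $p_1,p_2,p_3$ be its vertices and take its centroid as the origin. It
lies in a facet of $Q$. Call the lattice distance from that facet the
\emph{level}, and let $r$ be a vertex of maximal level $k\ge3$.

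For each $q\in\Z^3$ at level one we can write
$kq-r=n_1p_1+n_2p_2+n_3p_3$ with integers $n_i\ge0$. Choose $q$ and the $n_i$
so that their sum is minimal. After relabelling, $0=n_1\le n_2\le n_3<k$. The
points $q+p_1$ and $q+p_1+p_2$ admit the coefficients $(k-n_2,\,0,\,n_3-n_2)$
and $(k-n_3,\,k+n_2-n_3,\,0)$, so minimality gives
\[
n_2\le k/3,\qquad n_3\le 2k/3.
\]
If $n_2+n_3<k-1$, then $q$ is interior to $Q$. Suppose $n_2+n_3=k-1$. For
$n_2=0$ we get $r\equiv p_3\pmod k$. For $n_2>0$ the triangle
$\conv\{r,p_2,p_3\}$ has $q$ in its relative interior, so $q$ is its centroid
and $r\equiv p_1\pmod3$. All of this is impossible. Hence $n_2=k/3$,
$n_3=2k/3$ and $r=\frac k3(3q-p_2-2p_3)$. The open segment from $0$ to $r$ is
interior to $Q$, so $k=3$.

Since $q,p_2,p_3$ is a lattice basis, we may choose coordinates in which
\[
q=(1,0,0),\quad p_1=(-1,0,1),\quad p_2=(0,1,-1),\quad p_3=(1,-1,0),\quad
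r=(1,1,1).
\]
The level is $x+y+z$, and it ranges over $[0,3]$ on $Q$. Permuting the
coordinates cyclically preserves $\{p_1,p_2,p_3,r\}$.

Suppose that a lattice point $b=(x,y,z)$ of $Q$ has $x\ge2$. We have
\[
b-q=(x-1-z)(q-r)+(x-1)(q-p_2)+\big((x+y+z)+(x-2)-2z\big)(q-p_3).
\]
If $z\le0$, then either all three coefficients are positive and $q$ is
interior to $Q$, or $b=2p_3$ and $\conv\{p_1,p_2,b\}$ is a $T_5$. So $x\ge2$
implies $z\ge1$. By symmetry $z\ge2$ would imply $y\ge1$, and the level of $b$
would exceed three. Thus $z=1$ and $y\le2-x\le0$. If $y=0$, then
$b=(2,0,1)\equiv p_1\pmod3$. If $y<0$, then $(0,0,1)$ is in the relative
interior of $\conv\{p_1,r,b\}$ but is not its centroid. So there is no such
$b$.

By symmetry $x,y,z\le1$ on $Q$. A lattice point of $Q$ with $x\le-2$ could
then only be $(-2,1,1)$, which is congruent to $r$ modulo $3$. Hence
$|x|\le1$ on $Q$, contrary to the assumption on the width.
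\end{proof}

\subsection*{Polytopes with a long segment}

\begin{proposition}
\label{prop:long}
If $Q$ contains a long segment, then it is rigid and has normalized volume
$27$.
\end{proposition}

\begin{proof}
Assume that $Q$ contains the segment $S$ from $(0,0,0)$ to $(0,0,3)$. By (H3),
$K$ has no interior point in $2\Z^2$ or in $\frac32\Z^2$. We first determine
$K$ using Lemma~\ref{lemma:polygon}. Case (b) is excluded by the point
$(u+v)/2$. In case (a) the origin is a vertex: otherwise $2w\in K$ for the
interior lattice point $w$, and $\frac32w$ is interior.

Consider case (c). If $(x,y)$ is a vertex with $y\le-1$, the segment from it
to $(1,1)$ meets the horizontal axis at an interior point with abscissa
$\frac{x-y}{1-y}$. This must be less than $\frac32$, so $2x+y\le2$ and hence
$x+y\le0$. The same holds with $x$ and $y$ exchanged. The origin is not
interior, so both kinds of vertices lie on the line $x+y=0$, and they are
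among $\pm(1,-1)$ and $\pm(2,-2)$. Any other vertex has $x,y\ge0$. Joining it
to $(1,-1)$ gives $\frac{x+y}{1+y}\le\frac32$, that is, $2x\le y+3$. Likewise
$2y\le x+3$. Since $(\frac32,\frac32)$ is not interior, the vertex is $(2,1)$
or $(1,2)$. Finally, $(1,0)$ is interior and $(2,0)\notin K$, so exactly one
of $(2,1)$ and $(2,-2)$ is a vertex, and similarly for $(1,2)$ and $(-2,2)$.

Up to exchanging the coordinates, $K$ is therefore one of
\begin{gather*}
K_1=\conv\{(0,0),(3,0),(0,3)\},\qquad K_2=\conv\{(2,-2),(1,2),(-1,1)\},\\
K_3=\conv\{(1,-1),(2,1),(1,2),(-1,1)\}.
\end{gather*}
Each has normalized area $9$. Choose a vertex of $Q$ over each non-zero vertex
of $K$. For every edge $[\bar b,\bar c]$ not containing the origin,
$(\bar b+\bar c)/3$ is an interior lattice point. Over it the tetrahedron
$\conv(S,b,c)$ has the fiber $(S+b+c)/3$, of length one. By (H2) this is the
whole fiber of $Q$, and its ends are lattice points. On
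$\conv\{0,\bar b,\bar c\}$, the fiber length of $Q$ minus that of the
tetrahedron is concave and non-negative, and it vanishes at an interior point.
So it vanishes identically. Thus $Q$ is the union of these tetrahedra, and has
normalized volume $27$.

If $K=K_1$, then $Q$ is a simplex. Otherwise the facet $F$ of $Q$ in the plane
$x+y=0$ has $(0,0,1)$ in its relative interior, and for $K=K_2$ the polytope
$Q$ is a pyramid over $F$. Lemma~\ref{lemma:faces} covers these two cases.

For $K=K_3$, let $a,b,c$ be the vertices over $(1,-1)$, $(2,1)$, $(1,2)$. We
have seen that $a+b\equiv b+c\equiv0\pmod3$. So $(a+2c)/3$ is a lattice point
over $(1,1)$, and
\[
(a+2c)/3=(s+b+c)/3
\]
for an endpoint $s$ of $S$. Let $h$ be admissible. By Lemma~\ref{lemma:faces}
we may subtract an affine function so that $h$ vanishes on $F$ and at $c$. As
$a,s\in F$, the displayed equation gives $h(b)=0$. So $h$ vanishes at all
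vertices, and $h=0$.
\end{proof}

\subsection*{Polytopes with a large triangle}

\begin{proposition}
\label{prop:T45}
If $Q$ contains a $T_4$ or a $T_5$ but no long segment, then it is a
tetrahedron of normalized volume $25$.
\end{proposition}

\begin{proof}
Let $N=5$ if $Q$ contains a $T_5$, and $N=4$ otherwise. By (H1) we may assume
that $y\ge0$ on $Q$ and that $Q$ contains the triangle $T$ with vertices
\[
o=(0,0,0),\qquad a=(1,0,N),\qquad a'=(-1,0,0).
\]
It contains the vertical segment $S$ from $o$ to $(0,0,N/2)$, so $K$ has no
interior point in $2\Z^2$. Applying (H2) to $(S+e)/2$ shows:
\begin{equation}
\label{eq:even}
\parbox{0.84\linewidth}{if $e\in Q$ lies over a point of $2\Z^2$ with $y>0$,
then $N=4$ and the height of $e$ is an even integer.}
\end{equation}

\emph{Step 1: the farthest vertex.} Let $r$ be a vertex maximizing $y$, with
$\bar r=(j,k)$ and $k\ge3$. After a shear $x\mapsto x+iy$ we have
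\begin{equation}
\label{eq:strip}
K\cap\{y=2\}\subset\{0\le x\le2\}.
\end{equation}
For the triangle $\conv\{(\pm1,0),\bar r\}$ this means $|2j-k|\le2$. The map
$(x,y,z)\mapsto(y-x,\,y,\,z-Nx)$ preserves $T$ and \eqref{eq:strip}, so we may
assume $2j\le k$.

If $2j=k-2$, the segment $[a',r]$ has a point $e$ over $(0,2)$, to which
\eqref{eq:even} applies. As this segment is not long, $r=2e-a'$. But then
$r\equiv a\pmod4$. So $2j\in\{k-1,k\}$. For $k\ge6$ the point $(2,4)$ would be
interior to $\conv\{(\pm1,0),\bar r\}$. Hence $\bar r$ is $(1,3)$, $(2,4)$ or
$(2,5)$.

In each case $(0,1)$ is interior to $\conv\{0,(-1,0),\bar r\}$. Let $L$ be the
segment from $o$ to $o'=(0,0,2)$. The triangle $\conv(L,a')$ is hollow. So is
$\conv(L,r)$, by (H1), because the only facet through $(0,0,1)$ is the one in
$y=0$. By Lemma~\ref{lemma:lifting}, the points $a'$ and $r$ span an integral
plane with $o$ or with $o'$, and by (H1) this plane contains a facet.

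Suppose it passes through $o'$. Then $o'$ is not in the relative interior of
$T$, so $N=4$ and $o'=(a+a')/2$. Thus $\conv\{a,a',r\}$ is equivalent to its
projection. In the three cases, this projection contains the long segment
$[(1,0),(1,3)]$, the triangle $\conv\{(1,0),(0,1),(2,4)\}$, or the triangle
$\conv\{(0,0),(-1,0),(2,5)\}$. Each of the last two is a $T_5$, contrary to
$N=4$.

So the plane passes through $o$. After a shear $z\mapsto z+iy$, the vertex $r$
has height zero, the triangle $\conv\{o,a',r\}$ is non-hollow, and $z\ge0$ on
$Q$. Put
\[
f=z-2x+y.
\]

\emph{Step 2: $r=(2,5,0)$ or $r=(2,4,0)$.} In the first case
$\conv\{o,a',r\}$ is a $T_5$, so $N=5$. The lattice points $(2o+a+2r)/5$ and
$(a+3a'+r)/5$ show that the remaining two facets of $\conv(T,r)$ are
non-hollow too. By (H1), $Q$ is this tetrahedron, which has normalized volume
$25$.

In the second case $N=4$ by \eqref{eq:even}. The lattice points $(o+2a+r)/4$
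and $(a+a'+2r)/4$ again give $Q=\conv(T,r)$. But then $0\le f\le2$ on $Q$,
which is impossible.

\emph{Step 3: $r=(1,3,0)$ is impossible.} By the assumption on the width, $Q$
has a lattice point $b=(x,y,z)$ with $|x|\ge2$. Apply \eqref{eq:strip} to the
segment $[\bar b,\bar r]$ if $y\le2$, and to $\conv\{(\pm1,0),\bar b\}$ if
$y=3$. We find that $x=2$ or that $\bar b$ is one of $(-2,0)$, $(4,0)$,
$(3,0)$, $(3,1)$. For the first two, \eqref{eq:even} makes $(b+2r)/3$ a
lattice point, so $[b,r]$ is long. For the third, $b$ is congruent modulo $3$
to a lattice point of $L$. For the fourth, $(b+r)/2$ is a lattice point by
\eqref{eq:even}, and we use it instead of $b$. So we may assume $b=(2,y,z)$.

Now $(1,1)$ and $(1,2)$ are interior to $K$, and the segment $[a,r]$ passes
over them at heights $2N/3$ and $N/3$. By (H2),
\begin{equation}
\label{eq:fibers}
\text{$Q$ has heights in $[N-2,N-1]$ over $(1,1)$, and in $[1,2]$ over $(1,2)$.}
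\end{equation}
Each of the four values of $y$ gives a contradiction.
\begin{itemize}
\item $y=0$. The point $(o+b+r)/3$ gives $z\ge3(N-2)\ge6$, and $z\neq6$ since
$b\not\equiv a'\pmod3$. Also $q=(b+2a')/3=(0,0,z/3)$ lies in $Q$, so $z<9$ and
$N=4$. Then $(q+b+r)/3=(1,1,4z/9)$ violates \eqref{eq:fibers}.

\item $y=1$. The segment $(2S+2b+r)/5$ lies over $(1,1)$, which gives
$5N-10\le2z\le4N-5$. So $N=4$ and $z=5$. Then $\conv\{o,b,r\}$ lies in the
integral plane $z=3x-y$ and is a $T_5$, contrary to $N=4$.

\item $y=3$. The segments $(S+a+b)/3$ and $(S+b+r)/3$ lie over $(1,1)$ and
$(1,2)$. They give $2N-6\le z\le\frac32N-3$ and $3\le z\le6-\frac12N$. So
$N=4$ and $z=3$, and $b\equiv a'\pmod3$.

\item $y=2$. The segment $(S+b)/2$ gives $N=4$ and $b=(2,2,4)$. The lattice
points $(o+b+2r)/4$ and $(a+a'+2b)/4$ show that $\conv\{o,b,r\}$ and
$\conv\{a,a',b\}$ lie in facets. Hence $z-3x+y\ge0$ and $f\le2$ on $Q$. Since
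\[
3f=y+z+2(z-3x+y)\ge0
\]
on $Q$, the width of $Q$ is at most two.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{prop:T3}, either Proposition~\ref{prop:long} or
Proposition~\ref{prop:T45} applies. Tetrahedra are rigid by
Lemma~\ref{lemma:faces}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattice 4-polytopes of bounded size}
\label{sec:dim4}

\begin{theorem}
\label{thm:volume}
There is a constant $\kappa$ such that every lattice $4$-polytope $P$ of size
$n$ and width at least three has $\vol(P)\le\kappa^4(n+1)^4$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:rigid} and~\ref{thm:quoted}(4), the hollow lattice
$3$-polytopes of width at least three are rigid and finite in number. So one
constant $\kappa$ serves in Lemma~\ref{lemma:fibers} for all lattice
$3$-polytopes of width at least three, hollow or not.

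Let $0<t<\vol(P)^{1/4}$. The map $P\to\R^4/t\Z^4$ cannot be injective
(Blichfeldt's principle), so two points of $P$ differ by a non-zero vector of
$t\Z^4$. After a change of lattice basis this vector is parallel to $e_4$.
Then $P$ is a lift of a lattice $3$-polytope of width at least three, and it
has a fiber of length at least $t$. Hence $t\le\kappa(n+1)$.
\end{proof}

\begin{example}
\label{exm:lower}
For integers $m\ge3$ consider the simplices
\[
P_m=\conv\{0,\ 2e_1,\ 2e_2,\ e_3,\ (1,1,-1,m)\}.
\]
They have normalized volume $4m$, so they are pairwise inequivalent. Apart
from the last two vertices, the lattice points of $P_m$ lie in the slice
$x_3=0$, which is $\conv\{0,2e_1,2e_2,(\frac12,\frac12,0,\frac m2)\}$. A point
of this slice with $x_4>0$ has $(x_1,x_2)$ in the interior of the hollow
triangle $\conv\{0,2e_1,2e_2\}$. So $P_m$ has size eight.

The functional $x_3$ gives width two. An integer linear functional giving
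width at most one vanishes on $e_1$ and $e_2$, so it is
$\alpha x_3+\beta x_4$. Its values $0$, $\alpha$ and $\beta m-\alpha$ differ by
at most one, which forces $\beta=0$ and then $\alpha=0$. So $P_m$ has width
two.
\end{example}

\begin{corollary}
\label{coro:main}
$w^\infty(4)=2$.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:volume} and~\ref{thm:quoted}(4) give $w^\infty(4)\le2$, and
Example~\ref{exm:lower} gives $w^\infty(4)\ge2$.
\end{proof}

\end{document}
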